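\documentclass[11pt,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\CP}{\mathbb P}
\newcommand{\Est}{E_{\rm st}}
\newcommand{\est}{e_{\rm st}}
\newcommand{\rs}{\mu_{\rm RS}}
\newcommand{\cz}{\mu_{\rm CZ}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
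\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the mean Euler characteristic of links of log terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abreu and Macarini showed that twice the mean Euler characteristic of a Gorenstein toric contact manifold is the normalized volume of its toric diagram. We remove the toric hypothesis, replacing the volume by Batyrev's stringy Euler number. The identity is proved for every isolated log terminal singularity with a good $\C^*$-action. It is also proved, with no symmetry at all, for every isolated singularity that is resolved crepantly by blowing up an ideal supported at the singular point. In the second case we show that the symplectic cohomology of the resolution vanishes.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A Gorenstein toric contact manifold of dimension $2n+1$ is the link of an isolated toric singularity, and is encoded by a lattice polytope $D\subset\R^n$. Abreu and Macarini~\cite{AM} proved that twice its mean Euler characteristic is $n!\vol(D)$, which is also the Euler characteristic of any crepant toric filling. With Moreira~\cite{AMM}, they later obtained all the contact Betti numbers from the Ehrhart series of $D$, allowing a torsion first Chern class. McLean and Ritter~\cite{MR} computed the corresponding Floer groups for crepant resolutions of isolated quotient singularities. All these arguments depend on a torus or circle action.

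The number $n!\vol(D)$ is a special value of an invariant that every log terminal singularity has. Throughout, $X\subset\C^d$ is a normal affine variety of dimension $m=n+1\geq2$, smooth outside the origin, and $(M,\xi)$ is its co-oriented contact link. We assume that $K_X$ is $\Q$-Cartier. Let $\widetilde Y\to X$ be a log resolution that is an isomorphism away from $0$. Let $D_i$ be its exceptional prime divisors, and write $K_{\widetilde Y/X}=\sum(a_i-1)D_i$. The singularity is \emph{log terminal} if all $a_i>0$.

\begin{defn}[Batyrev~\cite{Ba1}] \label{def:stringy}
Let $E(\,\cdot\,;u,v)$ be the Hodge--Deligne polynomial, $q=uv$, and $D_J^\circ=\bigcap_{j\in J}D_j\setminus\bigcup_{i\notin J}D_i$. The \emph{stringy $E$-function} and \emph{stringy Euler number} of a log terminal singularity are
\[
\Est(X,0;u,v)=\sum_{J\neq\emptyset}E(D_J^\circ)\prod_{j\in J}\frac{q-1}{q^{a_j}-1}\,,
\qquad
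\est(X,0)=\sum_{J\neq\emptyset}\chi(D_J^\circ)\prod_{j\in J}\frac1{a_j}\,.
\]
\end{defn}

These do not depend on the resolution. In the Gorenstein toric case $\est(X,0)=n!\vol(D)$. If $X$ has a crepant resolution with exceptional set $F$, then $\est(X,0)=\chi(F)$.

For a log terminal singularity, $c_1(\xi)$ is torsion and $H^1(M;\Q)=0$. A non-degenerate closed Reeb orbit therefore has a well defined \emph{degree} $\cz+n-2\in\Q$, which is an integer when $X$ is Gorenstein. A \emph{crepant filling} is a strong symplectic filling with zero first Chern class.

\begin{defn} \label{def:betti}
Let $X$ be Gorenstein. For a non-degenerate contact form $\alpha$ and a crepant filling $W$ of $(M,\xi)$, the \emph{contact Betti numbers} are
\[
cb_j(M,\alpha)=\#\{\text{good closed Reeb orbits of degree }j\}\,,\qquad
cb_j(M,W)=\dim ESH_+^{2n-1-j}(W)\,,
\]
where $ESH_+$ is positive equivariant symplectic cohomology. In either case the \emph{mean Euler characteristic}~\cite{vK} is
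\[
\chi(M,\cdot)=\lim_{N\to\infty}\frac1N\sum_{j=-N}^N(-1)^j\,cb_j(M,\cdot)\,,
\]
provided the terms are finite and the limit exists.
\end{defn}

\subsection{Main Results} \label{ss:main}

A \emph{crepant blow-up} of a Gorenstein singularity $X$ is a crepant resolution $Y\to X$ that is the blow-up of an ideal $(g_1,\ldots,g_s)$ with zero set $\{0\}$. If the singularity is $\Q$-factorial, every projective crepant resolution is of this kind~\cite[Lemma 2.62]{KM}. The function
\begin{equation} \label{eq:phi0}
\phi_0=\log\sum_j|g_j|^2+|z|^2
\end{equation}
defines a K\"ahler form $\omega_0=i\partial\bar\partial\phi_0$, which extends to $Y$. For $c_0\ll0$, the neighborhood $W=\{\phi_0\leq c_0\}$ of the exceptional set $F$ is a crepant filling of $(M,\xi)$ (Lemma~\ref{lem:filling}). Our first result assumes no group action, and nothing about the singularities of $F$.

\begin{thm} \label{thm:main}
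For every crepant blow-up we have $SH^*(W)=0$. Moreover,
\[
cb_j(M,W)=\sum_{i\geq0}b_{2n-j+2i}(F)
\qquad\text{and}\qquad
\chi(M,W)=\frac{\chi(W)}2=\frac{\est(X,0)}2\,.
\]
\end{thm}

The vanishing was known for ALE spaces~\cite{Ri}, for isolated quotient singularities~\cite{MR}, and more generally in the presence of a contracting $\C^*$-action~\cite{RZ}. In those works the circle action pushes all indices to infinity. Example~\ref{ex:quartic} gives a link to which Theorem~\ref{thm:main} applies and which is not even homotopy equivalent to a Sasakian manifold. The link between vanishing and mean Euler characteristics goes back to~\cite{FSvK}.

Our second result does not need a crepant resolution. We call $X$ a \emph{cone} if it is invariant under a flow
\[
\varphi_t(z)=(e^{2\pi iw_1t}z_1,\ldots,e^{2\pi iw_dt}z_d)\,,\qquad w\in\R_{>0}^d\,.
\]
This is then the Reeb flow of a Sasakian contact form $\alpha_w$ on $M=X\cap S^{2d-1}$. Every toric contact form considered in \cite{AM,AMM} is of this type.

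The form $\alpha_w$ is Morse--Bott. Its closed orbits of period $\tau>0$ form a projective orbifold $B_\tau$. A \emph{family} is a period $\tau$ together with a component $Z$ of $B_\tau$. Write $n_Z=\dim_\C Z$ and $2s(Z)=\rs(Z)-n_Z+n-2$, where $\rs$ is the Robbin--Salamon index. The usual Morse--Bott version of Definition~\ref{def:betti} is
\[
cb_j(M,\alpha_w)=\sum_Z b_{j-2s(Z)}(Z)\quad(j\in\Q)\,,\qquad
\chi(M,\alpha_w)=\lim_{N\to\infty}\frac1N\sum_{2s(Z)+i\leq N}(-1)^ib_i(Z)\,.
\]
For non-degenerate toric forms these are the numbers studied in \cite{AM,AMM}.

If $w$ is rational, the simple orbits $\gamma$ are the points of the exceptional divisor of the weighted blow-up $X'\to X$. Choose $\widetilde Y$ dominating $X'$. Define $\est(\gamma)$ as in Definition~\ref{def:stringy}, with each $D_J^\circ$ replaced by its fiber over $\gamma$.

\begin{thm} \label{thm:cones}
Let $X$ be a log terminal cone with weight vector $w$.
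\begin{itemize}
\item[(i)] If $w$ is rational, the mean index $\Delta$ of any simple closed orbit $\gamma$ satisfies
\[
\frac1{\Delta(\gamma)}=\frac{\est(\gamma)}2\,.
\]
\item[(ii)] For any $w$, with $q^a$ read as $t^{-2a}$,
\[
\sum_j cb_j(M,\alpha_w)\,t^j=\frac{t^{2n}}{1-t^2}\,\Est(X,0;-t^{-1},-t^{-1})\,.
\]
\item[(iii)] For any $w$, with $S$ running over the varieties of simple closed orbits of a given period,
\[
\chi(M,\alpha_w)=\sum_S\frac{\chi(S)}{\Delta(S)}=\frac{\est(X,0)}2\,.
\]
\end{itemize}
\end{thm}

For toric $X$, parts (i) and (iii) are the two main formulas of~\cite{AM}, and part (ii) is the Ehrhart formula of~\cite{AMM}; see Example~\ref{ex:toric}. Orbit-space formulas for the mean Euler characteristic of a periodic flow appear in~\cite{FSvK,KvK}. Li and Zhou~\cite{LZ} computed the indices on a log terminal cone and showed, in the spirit of McLean~\cite{McL1}, that the lowest degree is twice the minimal discrepancy. This is the lowest exponent in (ii).

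\subsection{Applications} \label{ss:app}

By a \emph{Reeb homology} of a Gorenstein link we mean a graded vector space which, for every non-degenerate contact form, is the homology of some complex generated by the good closed orbits. A crepant filling provides one (see Subsection~\ref{ss:floer}). So does a $\Z$-graded augmentation of the contact homology algebra~\cite{P,Ch}. The first two corollaries are proved in Subsection~\ref{ss:cors}.

\begin{cor} \label{cor:forms}
Let $X$ be Gorenstein. Suppose that it has a crepant blow-up, or that it is a log terminal cone whose link has a Reeb homology. Then $\chi(M,\alpha)=\est(X,0)/2$ for \emph{every} non-degenerate contact form $\alpha$ for which $\chi(M,\alpha)$ is defined.
\end{cor}

For example, let $\alpha$ have finitely many simple closed orbits, all of non-zero mean index. The resonance relation of Ginzburg and Kerman~\cite{GK} then takes the form
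\[
\sum_\gamma\frac{\sigma(\gamma)}{|\Delta(\gamma)|}=\frac{\est(X,0)}2\,,
\]
where $\sigma(\gamma)=(-1)^{\deg\gamma}$ if $\gamma^2$ is good, and $\sigma(\gamma)=(-1)^{\deg\gamma}/2$ otherwise.

\begin{cor} \label{cor:invariance}
Let $X_1$ and $X_2$ be Gorenstein log terminal cones with contactomorphic links. If $X_1$ is terminal or toric, or if the link has a crepant filling, then $\est(X_1,0)=\est(X_2,0)$.
\end{cor}

The third corollary is immediate from Theorem~\ref{thm:cones}(iii).

\begin{cor} \label{cor:resolution}
For a log terminal cone, $2\chi(M,\alpha_w)$ is the Euler characteristic of the exceptional set of any crepant resolution, including the small and the non-projective ones.
\end{cor}

\begin{rem} \label{rem:scope}
We make no claim about log terminal singularities that are not cones and have no crepant blow-up. We also do not claim that the individual numbers $cb_j(M,\alpha_w)$ are the ranks of a Reeb homology when the families have odd cohomology, or that other crepant fillings have the contact Betti numbers of Theorem~\ref{thm:main}.
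\end{rem}

\section{Log terminal singularities and their fillings}
\label{s:prelim}

This section collects the results that we quote, and checks that a crepant blow-up gives a filling. Our conventions are $d^c=\frac i2(\bar\partial-\partial)$ and $\omega(V_H,\cdot)=-dH$. The flow of the Hamiltonian vector field $V_H$ is $\varphi_H^t$.

\subsection{Stringy invariants of pairs}

Consider a Kawamata log terminal pair, whose boundary may have negative coefficients. Its stringy $E$-function is the sum in Definition~\ref{def:stringy}, with $J=\emptyset$ included and with $a_i$ the log discrepancies of the pair. Restricting each $D_J^\circ$ to the preimage of a constructible set $O$ gives the \emph{part over $O$}. It is additive in $O$ and independent of the log resolution~\cite{Ba2}. In particular, it is preserved by crepant proper birational maps.

If a finite order automorphism $g$ has non-trivial eigenvalues $e^{2\pi i\theta_j}$, $0<\theta_j<1$, along a fixed component, its \emph{age} there is $\theta=\sum\theta_j$.

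\begin{thm}[{Batyrev~\cite[Theorem 7.5]{Ba2}}] \label{thm:batyrev}
Let a finite abelian group $G$ act on a smooth quasi-projective variety $V$, freely in codimension one. Then
\[
\Est(V/G)=\sum_{g\in G}\sum_Z q^{\theta(Z)}E(Z)\,,
\]
where $Z$ runs over the components of $V^g/G$ and $\theta(Z)$ is the age of $g$ along $Z$.
\end{thm}

We allow $V$ to be disconnected. This case follows by passing to the stabilizers of the components.

\subsection{Root charts} \label{ss:roots}

Let $Y\to X$ be a crepant blow-up. Choose the log resolution $\widetilde Y$ by blowing up $Y$ further over $0$, in such a way that the maximal ideal of $0$ becomes invertible. Then $\widetilde Y\to X$ is again the blow-up of an ideal with zero set $\{0\}$. Let $\eta_0$ be the function~\eqref{eq:phi0} for this ideal, so that $dd^c\eta_0$ extends to a K\"ahler form on $\widetilde Y$. Since $Y$ is smooth and crepant, all $a_i\geq1$. We always work over a small ball around $0$, where $Y$ has a holomorphic volume form $\Omega$.

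Fix $k=m+2$. At a point of $\bigcup D_i$, take centered coordinates $x_1,\ldots,x_m$ in which this divisor is $x_1\cdots x_p=0$. The associated \emph{root chart} is
\[
x_j=\zeta_j^k\quad(j\leq p)\,,\qquad x_j=\zeta_j\quad(j>p)\,.
\]
Away from the divisor it is a covering, whose group is $(\Z/k)^p$. A function on a punctured neighborhood of $0\in X$ \emph{has logarithmic poles} if in every root chart it takes the form
\begin{equation} \label{eq:logpoles}
\phi=\sum_{j\leq p}b_j\log|\zeta_j|^2+\Psi\,,\qquad b_j>0\,,\quad \Psi\ \text{smooth.}
\end{equation}
The functions $\phi_0$, $\eta_0$ and $\phi_*=\log|z|^2+|z|^2$ have logarithmic poles. Such a function tends to $-\infty$ at $0$, and $\zeta_1\,\partial\phi/\partial\zeta_1\to b_1>0$ at the center of each chart. By compactness of the divisor we obtain the following property.
\begin{itemize}
\item[$(*)$] Given finitely many functions with logarithmic poles, there is a punctured neighborhood of $0$ on which none of their convex combinations has a critical point.
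\end{itemize}

\begin{lem} \label{lem:filling}
For $c_0\ll0$, the function $\phi_0$ has no critical point in $W\setminus F$, the domain $(W,\omega_0)$ is a crepant filling of $(M,\xi)$, and $H^*(W)\cong H^*(F)$.
\end{lem}
\begin{proof}
The first claim is $(*)$. The Liouville field of $d^c\phi_0$ is a positive multiple of the gradient of $\phi_0$, so $\partial W$ is convex. The form $\Omega$ shows that $c_1(W)=0$.

The convex combinations of $\phi_0$ and $\phi_*$ are strictly plurisubharmonic. By $(*)$, their levels at height $c_0$ form a smooth family of closed contact manifolds. It joins $\partial W$ to the intersection of $X$ with a small sphere, and Gray's theorem applies.

Finally, the gradient flow retracts $W$ onto each smaller sublevel set. These sets form a neighborhood basis of the compact analytic set $F$.
\end{proof}

\subsection{Symplectic cohomology} \label{ss:floer}

Let $W$ be a crepant filling, $\widehat W$ its completion and $r$ the radial coordinate on the end. Fix a complex volume form to define the grading. Coefficients are in the Novikov field $\K$ of characteristic zero. We use three facts.
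\begin{itemize}
\item[(F1)] Consider a non-degenerate time-periodic Hamiltonian equal to $\tau r+{\rm const}$ outside a compact set, where $\tau>0$ is not a Reeb period. Its Floer complex is generated by the $1$-periodic orbits, in degree $m-\cz$. The cohomology $HF^*(\tau)$ depends only on $\tau$, and $SH^*(W)=\varinjlim HF^*(\tau)$. This limit is invariant under symplectomorphisms of completions that preserve the Liouville form at infinity~\cite{Ri,BR}.
\item[(F2)] If $SH^*(W)=0$, then $ESH_+^{j}(W)\cong\bigoplus_{i\geq0}H^{j+1+2i}(W;\K)$. Indeed, equivariant symplectic cohomology vanishes too, and the long exact sequence for the positive part applies~\cite[Section 1.4, Appendices B and D]{MR}.
\item[(F3)] $ESH_+^{2n-1-*}(W)$ is a Reeb homology; see~\cite[Appendix E]{MR} and~\cite{AM2}.
\end{itemize}

\section{Index of closed orbits and rotation of Lagrangian planes}
\label{s:rotation}

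We will estimate indices through a quantity that is also defined along non-closed trajectories. Let $\Omega$ be a complex volume form for a compatible almost complex structure on a symplectic $2m$-manifold. The \emph{phase} of a Lagrangian tangent plane $\Lambda$ with real basis $e_1,\ldots,e_m$ is
\[
\vartheta(\Lambda)=\tfrac1\pi\arg\Omega(e_1,\ldots,e_m)\in\R/\Z\,.
\]
For a symplectic isotopy $\psi=(\psi_t)$ starting at the identity, let $\rho(\psi,\Lambda)\in\R$ be the net change of a continuous lift of $\vartheta(D\psi_t\Lambda)$. Let $\rho(\psi,x)$ be its minimum over the planes $\Lambda$ at $x$. The following properties are standard.
\begin{itemize}
\item[(R1)] For isotopies parametrized by $[0,1]$, we have $\rho(\psi\sigma,x)\geq\rho(\sigma,x)+\rho(\psi,\sigma_1(x))$. This is because $(\psi_t\sigma_t)$ is homotopic to the concatenation.
\item[(R2)] A homotopy of the almost complex structure and of $\Omega$ changes $\vartheta$ by a real-valued function. It therefore changes $\rho$ by a uniformly bounded amount on trajectories in a fixed compact set.
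\item[(R3)] There is a constant $C_m$ such that $|\rho(\psi,\Lambda)-\rho(\psi,x)|\leq C_m$ for all $\Lambda$ at $x$. If the trajectory of $x$ is closed, its index satisfies $|\rs-\rho(\psi,x)|\leq C_m$. These are the usual comparisons between Maslov indices~\cite{RS}.
\end{itemize}
We write $\varphi_H^{[0,T]}$ for the flow of $H$ up to time $T$.

\begin{lem} \label{lem:shear}
Let $H=h\circ f$ and $T=h'(f(x))\geq0$. Then
$\rho(\varphi_H^{[0,1]},x)\geq\rho(\varphi_f^{[0,T]},x)-1$.
\end{lem}
\begin{proof}
At $x$ we have $D\varphi_H^t=D\varphi_f^{tT}\circ S_t$, where $S_t={\rm Id}+t\,h''(f(x))\,V_f\otimes df$. Since $S_t-{\rm Id}$ has rank at most one, $\Omega(S_te_1,\ldots,S_te_m)$ is an affine function of $t$. It never vanishes, so its argument changes by less than $\pi$. Now concatenate as in (R1).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{s:proof}

The proof has three steps:
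\begin{itemize}
\item[1)] Find a fixed neighborhood $U$ of $F$ on which compactly supported Hamiltonian isotopies have arbitrarily large rotation.
\item[2)] Deform $\omega_0$ inside $U$, so that $F$ has a convex neighborhood in $U$ whose Reeb flow rotates at a positive rate.
\item[3)] Compose the two kinds of flow. This replaces the missing circle action and pushes all indices to infinity.
\end{itemize}
The plan is inspired by McLean~\cite{McL2}, who combines stable displaceability of subvarieties with index-bounded contact hypersurfaces. Step 1 takes the place of displacement. Contact forms on the link with linear index growth were constructed in~\cite{McL1}. Step 2 gives a different construction, which realizes such a form inside $U$.

\subsection{Rotation near a subvariety}

\begin{defn} \label{def:rotatable}
An open set $U\subset\inte W$ is \emph{rotatable} if there is a constant $C$ with the following property. For every $N$ there is a Hamiltonian isotopy $\psi$, whose Hamiltonian has compact support in $\inte W$, such that $\rho(\psi,\cdot)\geq N$ on $U$ and $\rho(\psi,\cdot)\geq-C$ on $W$.
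\end{defn}

\begin{prop} \label{prop:rotatable}
Every compact analytic subset $P\subset\inte W$ of positive codimension has a rotatable neighborhood.
\end{prop}
\begin{proof}
We use induction on $\dim P$, starting with the empty set. Let $U'$ be a rotatable neighborhood of the singular set of $P$, with constant $C'\geq0$. The smooth locus $S$ of $P$ is a symplectic submanifold whose components have positive codimension, and $S\setminus U'$ is compact. Choose a compactly supported function $\beta:S\to[0,1]$ such that the interior $S_1$ of $\{\beta=1\}$ contains $S\setminus U'$.

Let $S_0\supset\supp\beta$ be open and relatively compact in $S$. The symplectic neighborhood theorem gives a disc bundle neighborhood $\pr:\{f<2\ep\}\to S_0$, in which $f=\pi|\cdot|^2$ generates the fiberwise rotation of period one. Put
\[
Q=\{f\leq\ep\}\cap\pr^{-1}(\supp\beta)\,,\qquad Q_1=Q\cap\pr^{-1}(S_1)\,,\qquad Q_2=Q\setminus Q_1\,.
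\]
The set $\supp\beta\setminus S_1$ is compact and contained in $U'$. We may therefore fix $\ep$ so small that $Q_2\subset U'$, and also that $f=0$ on $Q\cap P$.

After one period of $\varphi_f$ every Lagrangian plane returns to itself. Its rotation is thus an integer, and is locally constant. Along $S_0$ this integer is twice the complex codimension. Hence there is $C_1\geq0$ such that
\[
\rho(\varphi_f^{[0,T]},x)\geq2T-C_1\qquad\text{for all } x\in Q\,,\ T\geq0\,.
\]

Take a non-increasing function $b$ with $b'=-1$ on $[0,\ep/2]$ and $b=0$ on $[\ep,\infty)$. For $T>0$, let $\sigma$ be the flow up to time one of $-T\,(\beta\circ\pr)\,b(f)$. This Hamiltonian is supported in $Q$. On $\pr^{-1}(S_1)$ it is a function of $f$, so $\sigma$ preserves $Q_1$. It follows that $\sigma$ also preserves $Q_2$. By Lemma~\ref{lem:shear},
\[
\rho(\sigma,\cdot)\geq-C_1-1\ \text{ on } W\setminus Q_2\,,\qquad
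\rho(\sigma,\cdot)\geq2T-C_1-1\ \text{ on } Q_1\cap\{f<\ep/2\}\,.
\]
On $Q_2$ we have $\rho(\sigma,\cdot)\geq-C_T$, for some $C_T\geq0$ that depends on $T$.

Given $N\geq0$, choose $T$ with $2T-C_1-1-C'\geq N$. Then choose an isotopy $\psi'$ whose rotation is at least $N+C_T$ on $U'$ and at least $-C'$ everywhere. By (R1), the rotation of $\psi'\sigma$ is at least $-C_1-1-C'$ on $W$. It is at least $N$ on each of the three $\sigma$-invariant sets $Q_1\cap\{f<\ep/2\}$, $Q_2$ and $U'\setminus Q$. Their union contains
\[
U=\bigl(Q_1\cap\{f<\ep/2\}\bigr)\cup\bigl(U'\setminus(Q\cap\{f\geq\ep/2\})\bigr)\,.
\]
This set is open, contains $P$, and does not depend on $N$.
\end{proof}

\subsection{A convex hypersurface with positive rotation}

\begin{lem} \label{lem:positive}
Let $\phi$ have logarithmic poles. Assume that $dd^c\Psi$ in~\eqref{eq:logpoles} is positive definite at the center of every root chart. Then, on a punctured neighborhood of $0\in X$, the phase of every Lagrangian plane has positive derivative along the Hamiltonian flow of $\phi$ for the form $dd^c\phi$.
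\end{lem}
\begin{proof}
By compactness it suffices to work near the center of one root chart. Write $dd^c\phi=i\sum h_{j\bar l}\,d\zeta_j\wedge d\bar\zeta_l$, with $h$ smooth. The group $(\Z/k)^p$ preserves this form. It acts on $\zeta_1,\ldots,\zeta_p$ by distinct non-trivial characters, and trivially on the other coordinates. So $h(0)$ is block diagonal. After rescaling $\zeta_1,\ldots,\zeta_p$ and changing the other coordinates linearly, we may assume $h(0)={\rm Id}$.

The complex components of $V=V_\phi$ are
\[
V^j=i\sum_l h^{\bar lj}\,\frac{\partial\phi}{\partial\bar\zeta_l}
=i\sum_{l\leq p}h^{\bar lj}\,\frac{b_l}{\bar\zeta_l}+(\text{smooth})\,.
\]
Let $V_0$ have components $ib_j/\bar\zeta_j$ for $j\leq p$, and $0$ for $j>p$. Put
\[
\ep=\min_{j\leq p}|\zeta_j|\,,\qquad \nu=\sum_{j\leq p}\frac{b_j}{|\zeta_j|^2}\,,
\]
so that $\nu$ is comparable to $\ep^{-2}$. As $\zeta\to0$ we have
\[
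V-V_0=o(\ep^{-1})\,,\qquad DV-DV_0=o(\ep^{-2})\,,\qquad \|DV_0\|\leq\nu\,,
\]
where the last norm is the Euclidean operator norm.

In the chart, $\Omega=g\prod_{j\leq p}\zeta_j^{ka_j-1}\,d\zeta_1\wedge\cdots\wedge d\zeta_m$, with $g$ a holomorphic unit. Let $\mathbf e$ be the complex matrix whose columns are an $h$-orthonormal real basis of a Lagrangian plane. These columns form an $h$-unitary basis, so $\|\mathbf e\|$ and $\|\mathbf e^{-1}\|$ are $1+o(1)$. Under the linearized flow, $\dot{\mathbf e}$ is obtained by applying $DV$ to each column. Thus
\[
\pi\dot\vartheta=\sum_{j\leq p}(ka_j-1)\im\frac{V^j}{\zeta_j}+\im\frac{dg(V)}{g}+\im\tr(\mathbf e^{-1}\dot{\mathbf e})\,.
\]
Since $a_j\geq1$, the first term is at least $(k-1)\nu-o(\nu)$. The second is $O(\ep^{-1})=o(\nu)$. The third has absolute value at most $m\nu+o(\nu)$. As $k=m+2$, we get $\pi\dot\vartheta\geq\nu-o(\nu)$, uniformly in the plane.
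\end{proof}

\begin{prop} \label{prop:hypersurface}
Let $U\subset\inte W$ be an open neighborhood of $F$. There are a K\"ahler form $\omega_1=\omega_0+dd^c\Phi$ on $W$, with $\Phi\in C_c^\infty(U)$, and a compact domain $W_1\subset U$ with the following properties.
\begin{itemize}
\item[(a)] The boundary $\Sigma=\partial W_1$ is convex, and the completion of $(W,\omega_1)$ is $W_1\cup(\Sigma\times[1,\infty))$, with the same Liouville form at infinity.
\item[(b)] Let $r$ be the coordinate on $[1,\infty)$. For every $R$ there are $c,C>0$ such that
\[
\rho(\varphi_r^{[0,T]},x)\geq cT-C\qquad\text{whenever } 1\leq r(x)\leq R\,,\ T\geq0\,.
\]
\end{itemize}
\end{prop}
\begin{proof}
Let $\lambda_i=\log\|s_i\|^2$, where $s_i$ is the canonical section of $\mathcal O(D_i)$ and the metric is arbitrary. The function
\[
\eta=\eta_0+\kappa\sum_ie^{\lambda_i/k}
\]
has logarithmic poles. Indeed, if $D_i=\{x_j=0\}$ in a chart, then $e^{\lambda_i/k}$ is $|\zeta_j|^2$ times a smooth positive function. The forms $dd^c\lambda_i$ extend smoothly to $\widetilde Y$. For small $\kappa>0$ we therefore have, on $W\setminus F$,
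\[
dd^c\eta\geq\frac12\,dd^c\eta_0+\frac{\kappa}{k^2}\sum_ie^{\lambda_i/k}\,d\lambda_i\wedge d^c\lambda_i\,.
\]
At the center of a root chart, the first term is positive definite in the directions $\zeta_j$ with $j>p$. For each $j\leq p$, the sum contains a positive multiple of $i\,d\zeta_j\wedge d\bar\zeta_j$. Since $\omega_0$ pulls back to a semipositive form, $\phi_0+\delta\eta$ satisfies the hypothesis of Lemma~\ref{lem:positive} for every $\delta>0$.

Let $\beta\in C_c^\infty(U)$ be equal to $1$ near $F$, and set $\phi=\phi_0+\delta\beta\eta$. By $(*)$, there is a punctured neighborhood of $F$, independent of $\delta$, where $\phi$ is strictly plurisubharmonic and has no critical point. Its complement in $W\setminus F$ is compact. So for small $\delta$, which we now fix, both properties hold on all of $W\setminus F$.

Put $W_1=F\cup\{\phi\leq c_1\}$. Here $c_1$ is so negative that $\beta=1$ near $W_1$ and Lemma~\ref{lem:positive} applies along $\Sigma$.

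It remains to remove the extra poles. Choose $L>0$ with $\{\beta\eta\leq-L\}\subset\inte W_1$. Let $G$ be a smooth convex non-decreasing function, with $G(t)=t$ for $t\geq-L$ and $G$ constant near $-\infty$. Then $\Phi=\delta\,G(\beta\eta)$ is constant near $F$, so it lies in $C_c^\infty(U)$. It is plurisubharmonic on $W_1$, and $\phi_0+\Phi=\phi$ near $W\setminus\inte W_1$. Hence $\omega_1$ is K\"ahler.

On $W\setminus\inte W_1$, the Liouville field of $d^c\phi$ is a positive multiple of the gradient of $\phi$, and has no zeros. All its trajectories thus run from $\Sigma$ to $\partial W$. Since $\phi=\phi_0$ near $\partial W$, this proves (a).

Along $\Sigma$, the Reeb field $V_r$ is a positive multiple of $V_\phi$. A Lagrangian plane $\Lambda\subset T\Sigma$ contains their common direction. Its images under the two flows therefore agree up to a change of time. By Lemma~\ref{lem:positive} and compactness of $\Sigma$, there is $c>0$ with $\rho(\varphi_r^{[0,T]},\Lambda)\geq cT$ for all such planes. By (R3), this proves (b) on $\Sigma$. The Liouville flow commutes with $\varphi_r$, preserves Lagrangian planes, and changes phases by a bounded amount in time $\log R$. So (b) holds for $1\leq r\leq R$, whichever way the phase is extended to the completion.
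\end{proof}

\subsection{Vanishing of symplectic cohomology}

Let $U$ be a rotatable neighborhood of $F$ for $\omega_0$, and apply Proposition~\ref{prop:hypersurface} to it. The forms $\omega_0+t\,dd^c\Phi$, $t\in[0,1]$, are K\"ahler. The associated Moser isotopy has compact support in $U$, so it preserves $U$. By (R2), $U$ is also rotatable for $\omega_1$. By (F1), we may compute $SH^*(W)$ using $\omega_1$ and the coordinate $r$ of Proposition~\ref{prop:hypersurface}.

Choose $\ep>0$ and $R$ with
\[
W_1\cup\{r\leq1+\ep\}\subset U\qquad\text{and}\qquad W\subset W_1\cup\{r<R\}\,.
\]
Let $\tau>0$ not be a Reeb period of $\Sigma$. Let $H=h(r)$ vanish on $W_1$, with $h'\geq0$ everywhere and $h'=\tau$ for $r\geq1+\ep$. Let $\psi$ be the isotopy of Definition~\ref{def:rotatable} for $N=c\tau$, parametrized so that it is stationary near $t=0$ and $t=1$. The isotopy $\varphi_H^t\psi_t$ is then generated by a time-periodic Hamiltonian that equals $H$ near $\{r\geq R\}$. In particular, it has no $1$-periodic orbit there.

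We estimate its rotation on the rest of the completion. Below, $C$ does not depend on $\tau$. By Lemma~\ref{lem:shear} and Proposition~\ref{prop:hypersurface}(b), the rotation of $\varphi_H^{[0,1]}$ is at least $-C$ on $W_1\cup\{r\leq R\}$. It is at least $c\tau-C$ where $1+\ep\leq r\leq R$.

Let $x$ be a fixed point of $\varphi_H^1\psi_1$. If $x\in U$, then $\rho(\psi,x)\geq c\tau$. Otherwise $r(x)>1+\ep$. Since $\varphi_H$ preserves $r$, we then have $r(\psi_1(x))=r(x)>1+\ep$, while $\rho(\psi,x)\geq-C$. In both cases (R1) gives
\[
\rho(\varphi_H\psi,x)\geq c\tau-2C\,.
\]

Make the Hamiltonian non-degenerate by a small compactly supported perturbation. The new fixed points are close to the old ones, and $\rho$ is continuous. By (R3), every $1$-periodic orbit then has $\cz\geq c\tau-2C-C_m-1$. So in any fixed degree $HF^*(\tau)=0$ for large $\tau$. Hence $SH^*(W)=0$.

The formula for $cb_j(M,W)$ now follows from (F2) and Lemma~\ref{lem:filling}. It shows that $cb_j=0$ for $j<0$. For $j\geq2n$, it shows that $cb_j$ is the sum of the Betti numbers $b_i(F)$ with $i\equiv j \pmod 2$. Therefore $2\chi(M,W)=\chi(F)=\chi(W)$, and $\chi(F)=\est(X,0)$ because $Y$ is crepant. \qed

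\section{Proof of Theorem~\ref{thm:cones}}
\label{s:cones}

We compute the indices, compare them with the weighted blow-up when $w$ is rational, and then pass to arbitrary $w$. We may assume that no coordinate $z_j$ vanishes identically on $X$.

\subsection{Indices}

The closure of the flow $\varphi_t$ is a torus that preserves $X$. Its Lie algebra $\mathfrak t\subset\R^d$ is the smallest rational subspace containing $w$. Let $\ell K_X$ be Cartier. Choose a section $\Omega$ of it that is an eigenvector of the torus and does not vanish at $0$. Then $\Omega$ vanishes nowhere, and
\[
\varphi_t^*\Omega=e^{2\pi i\ell At}\,\Omega\,,
\]
where $A=A(w)$ is linear on $\mathfrak t$. For rational $w$, we will see below that $A$ is a positive multiple of a log discrepancy. By linearity, $A>0$ for all positive $w\in\mathfrak t$.

The linearized flow is unitary on $\xi$. Contracting $\Omega$ with the Reeb field trivializes $(\det\xi)^{\otimes\ell}$. In this trivialization, the $\ell$-th power of the determinant turns $\ell A\tau$ times in time $\tau$. Recall that rational indices are defined by taking $\ell$ copies of the path and dividing by $\ell$.

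The Robbin--Salamon index of a unitary path starting at the identity is twice the number of turns of its determinant, plus $\sum(1-2\theta_j)$. Here $e^{2\pi i\theta_j}$, $0<\theta_j<1$, are the non-trivial eigenvalues of its endpoint. Let $Z\subset B_\tau$ be a family and $\theta(Z)$ the age of $\varphi_\tau$ along it. Then $\rs(Z)=2A\tau+n-n_Z-2\theta(Z)$, and so
\begin{equation} \label{eq:index}
\Delta(Z)=2A\tau\,,\qquad s(Z)=A\tau-\theta(Z)+n-n_Z-1\,;
\end{equation}
compare~\cite{LZ}. Taking determinants shows that $A\tau-\theta(Z)\in\frac1\ell\Z$. Hence $s(Z)\in\frac1\ell\Z$.

We will prove the following refinement of part (ii):
\begin{equation} \label{eq:hodge}
\sum_Z q^{s(Z)}E(Z;u,v)=\frac{q^n}{1-q}\,\Est(X,0;u^{-1},v^{-1})\,.
\end{equation}

\subsection{Rational weights}

The next lemma is a case of Batyrev's orbifold formula for pairs~\cite{Ba2}. We deduce it from Theorem~\ref{thm:batyrev}.

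\begin{lem} \label{lem:pair}
Let a finite group $G\subset\C^*$ act on a smooth quasi-projective variety $V$, and on $V\times\C$ by $g(x,y)=(gx,g^{-1}y)$. For rational $A>0$, consider the pair on $(V\times\C)/G$ whose log canonical divisor pulls back to $K_{V\times\C}+(1-A)(V\times0)$. The part of its stringy $E$-function over $V/G$ is
\[
\frac{q-1}{q^A-1}\sum_{\substack{g=e^{2\pi i\tau}\in G\\0<\tau\leq1}}\ \sum_{Z\subset V^g/G}q^{\theta(Z)+A(1-\tau)}E(Z)\,.
\]
\end{lem}
\begin{proof}
Suppose first that $A\geq2$ is an integer, and let $g$ act on $\C^A$ by the scalar $g^{-1}$. The action on $V\times\C^A$ is free outside $V\times0$. By Theorem~\ref{thm:batyrev}, the double sum is the part of $\Est((V\times\C^A)/G)$ over $V/G$.

Blow up $V\times0$ and take the quotient. This gives a crepant pair which, Zariski locally over $\CP^{A-1}$, is the product of the base with the pair in the statement. Dividing by $E(\CP^{A-1})=(q^A-1)/(q-1)$ proves the formula.

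In general, the log discrepancies on a fixed log resolution are affine functions of $A$ with rational coefficients. So, for a suitable integer $e$, both sides are rational functions of $q^{A/e}$ over $\Q(u,v,q^{1/e})$. They agree at infinitely many values, and hence identically.
\end{proof}

Let $w$ be rational. Rescale it so that the $w_j$ are coprime integers. The flow then extends to an effective $\C^*$-action on $X^*=X\setminus0$, and $B=X^*/\C^*$ is the space of simple orbits. The weighted blow-up is
\[
X'=(X^*\times\C)/\C^*\longrightarrow X\,,\qquad [x,y]\mapsto y\cdot x\,,
\]
where $\C^*$ acts on $\C$ with weight $-1$. Its exceptional divisor is $B$.

The variety $X'$ is covered by the open sets $(V\times\C)/G$, where $V=X\cap\{z_j=1\}$ is smooth and $G$ is the group of $w_j$-th roots of unity. The map $V\times\C^*\to X^*$ is \'etale. By homogeneity, it pulls $\Omega$ back to $y^{\ell(A-1)}$ times a generator of $\ell K_{V\times\C}$. So $K_X$ pulls back to $K_{V\times\C}+(1-A)(V\times0)$. In particular, $A$ is a positive multiple of the log discrepancy of $B$, as claimed.

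Apply Lemma~\ref{lem:pair} to the invariant open subsets of these $V$. By additivity, the part of $\Est(X,0)$ over any constructible set $O\subset B$ is
\begin{equation} \label{eq:local}
\frac{q-1}{q^A-1}\sum_{0<\tau\leq1}\ \sum_{Z\subset B_\tau}q^{\theta(Z)+A(1-\tau)}E(Z\cap O)\,.
\end{equation}

Take $O=\{\gamma\}$, where $\gamma$ is a simple orbit of period $1/e$. The sum has $e$ non-zero terms. Letting $u,v\to1$ and using~\eqref{eq:index}, we get $\est(\gamma)=e/A=2/\Delta(\gamma)$. This is part (i).

Now take $O=B$ and invert $u$ and $v$. The varieties $B_\tau$ and the ages are $1$-periodic in $\tau$. Expanding the geometric series therefore gives
\[
\Est(X,0;u^{-1},v^{-1})=(q^{-1}-1)\sum_{\tau>0}\ \sum_{Z\subset B_\tau}q^{A\tau-\theta(Z)}E(Z;u^{-1},v^{-1})\,.
\]
Each $Z$ is a projective orbifold, so $E(Z;u^{-1},v^{-1})=q^{-n_Z}E(Z;u,v)$ by Poincar\'e duality. Together with~\eqref{eq:index}, this proves~\eqref{eq:hodge}.

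\subsection{Arbitrary weights}

By~\eqref{eq:index} we have $s(Z)\geq A\tau-1$. So each coefficient on the left of~\eqref{eq:hodge} involves only periods below some bound, and the bound is uniform near $w$ in $\mathfrak t$.

Every period has the form $\tau=p/w_j$ with $p$ a positive integer. The fixed set of $\varphi_\tau$ is determined by the set of indices $i$ with $\tau w_i\in\Z$. Let $w'\in\mathfrak t$ be rational and close to $w$. Every rational linear relation satisfied by $w$ holds for $w'$. So, below the bound, the periods $p/w_j$ and $p/w'_j$ have the same sets of indices. They thus have the same fixed set, and the two flows are proportional on it.

The varieties $Z$ for $w$ and $w'$ are therefore the same. By~\eqref{eq:index}, the two values of $s(Z)$ are close. Since both lie in $\frac1\ell\Z$, they are equal. Hence~\eqref{eq:hodge} holds for $w$. The cohomology of $Z$ is pure, so setting $u=v=-t$ gives part (ii).

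For part (iii), note that $2s(Z)-2A\tau$ is bounded. So are the Betti numbers of the families, and the number of families with period in a unit interval. Hence
\[
\sum_{2s(Z)+i\leq N}(-1)^ib_i(Z)=\sum_{2A\tau\leq N}\chi(B_\tau)+O(1)\,.
\]
The variety $B_\tau$ is the disjoint union of those $S$ whose period divides $\tau$. The right side is therefore $N\sum_S\chi(S)/\Delta(S)+O(1)$. This proves that $\chi(M,\alpha_w)$ exists, and gives the first equality.

By Abel's theorem for Ces\`aro means, $\chi(M,\alpha_w)$ is also the limit of
\[
(1-t)\sum_{Z,i}(-1)^ib_i(Z)\,t^{2s(Z)+i}
\]
as $t\to1^-$. By~\eqref{eq:hodge} with $u=v=t$, this limit is $\est(X,0)/2$. \qed

\subsection{Proof of Corollaries~\ref{cor:forms} and~\ref{cor:invariance}} \label{ss:cors}

Let $H_*$ be the homology of a complex $C_*$ that is finite dimensional in degrees $|j|\leq N$. Then
\begin{equation} \label{eq:morse}
\Bigl|\sum_{j=-N}^N(-1)^j(\dim C_j-\dim H_j)\Bigr|\leq\dim C_N+\dim C_{-N}\,.
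\end{equation}
Write $\chi(H_*)$ for the mean Euler characteristic of the sequence $\dim H_j$. The next proof is the usual Morse--Bott argument; cf.~\cite{Bo,FSvK}.

\begin{prop} \label{prop:homology}
Every Reeb homology $H_*$ of the link of a Gorenstein log terminal cone satisfies $\chi(H_*)=\est(X,0)/2$.
\end{prop}
\begin{proof}
Take $w$ rational. Fix an invariant function $f$ on $M$ whose critical circles are non-degenerate. Under the flow of $\alpha_w$, the phases of the Lagrangian planes of $\xi$ grow at rate $2A$. For all nearby contact forms they grow at rate at least $A$. By (R3), an orbit of period $\tau$ of such a form has index at least $A\tau-C_n$.

Given $N$, take $\ep$ small, and then a small non-degenerate perturbation of $(1+\ep f)\alpha_w$. By the previous bound and~\cite[Section 2.2]{Bo}, its orbits of degree at most $N$ correspond to the critical circles of $f$ in the families $Z$. A circle of Morse index $i$ in $Z$ gives an orbit of degree $2s(Z)+i$.

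Let $g$ generate the isotropy group of the circle. It acts on the negative space of the Hessian in $Z$. The fixed subspace is the negative space for the underlying simple orbit. The two degrees thus differ, modulo $2$, by the multiplicity of the eigenvalue $-1$ of $g$. So the orbit is good exactly when its negative bundle is orientable. By equivariant Morse theory over $\Q$, the signed count of the good orbits coming from $Z$ is $\chi(Z)$.

The number of orbits in each degree at most $N$ is bounded independently of $N$. Their signed count is thus $N\chi(M,\alpha_w)+O(1)$. Now apply~\eqref{eq:morse} and Theorem~\ref{thm:cones}(iii).
\end{proof}

In both cases of Corollary~\ref{cor:forms} there is a Reeb homology with $\chi(H_*)=\est(X,0)/2$. This follows from Theorem~\ref{thm:main} and (F3), or from Proposition~\ref{prop:homology}. If $\chi(M,\alpha)$ is defined, subtracting consecutive partial sums shows that $cb_N(M,\alpha)+cb_{-N}(M,\alpha)=o(N)$. By~\eqref{eq:morse}, $\chi(M,\alpha)=\chi(H_*)$.

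For Corollary~\ref{cor:invariance}, Proposition~\ref{prop:homology} shows that it is enough to find one Reeb homology. A crepant filling gives one by (F3). In the other two cases there is a non-degenerate form with no orbit of degree $1$, so sending every orbit to zero defines a graded augmentation. In the toric case, use a generic $\alpha_w$, whose degrees are even. In the terminal case all $s(Z)\geq1$ by~\cite{LZ}, and we use the perturbation above. \qed

\section{Examples}
\label{s:examples}

We first recover the toric formulas, and then give two examples that lie outside their range.

\begin{example} \label{ex:toric}
Let $X$ be defined by the cone over $D\times\{1\}$, where $D$ is an integral toric diagram. Let $(v,1)$ be a Reeb vector with $v\in\inte D$ rational. Then $X'$ corresponds to the star subdivision of $D$ at $v$. A facet of $D$ gives a simplex $S_v$ of this subdivision, and a torus fixed point $\gamma\in B$.

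Subdivide the cone over $S_v$ into regular cones. Only the torus fixed points contribute to $\est(\gamma)$. A regular cone whose generators have heights $a_0,\ldots,a_n$ contributes $1/(a_0\cdots a_n)$. This is the normalized volume of its slice at height one. Hence $\est(\gamma)=n!\vol(S_v)$ and $\est(X,0)=n!\vol(D)$. Parts (i) and (iii) of Theorem~\ref{thm:cones} thus give the formulas of~\cite{AM}. The first extends to irrational $v$ by continuity.

Moreover, $\Est(X,0)=(q-1)^{n+1}\sum_{j\geq1}\#(\inte(jD)\cap\Z^n)\,q^{-j}$ by~\cite{Ba1}. So part (ii) expresses the contact Betti numbers through the Ehrhart series of $D$, as in~\cite{AMM}.
\end{example}

\begin{example} \label{ex:brieskorn}
Let $X=\{z_0^2+z_1^2+z_2^2+z_3^p=0\}$, with $p\geq3$ odd. Take $w=(p,p,p,2)$, so that $A=p+2$. The simple orbits of period $1/p$ form a conic. Those of period $1$ form the quotient of an affine quadric surface by $\pm1$, which has Euler characteristic $1$. Hence
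\[
2\chi(M,\alpha_w)=\est(X,0)=\frac{2p+1}{p+2}\,.
\]
The two sides had been computed separately; see~\cite{KvK} and~\cite{DR}. In contrast with the Gorenstein toric case, the value is not an integer.
\end{example}

\begin{example} \label{ex:quartic}
Let $F=\{f=0\}\subset\CP^{n+1}$, $n\geq2$, be a hypersurface of degree $n+1$ with arbitrary isolated singularities. Let $g$ be a form of degree $n+2$ that vanishes at none of them. Consider $X=\{f+g=0\}\subset\C^{n+2}$ near the origin. The blow-up of $0$ has local equations $f(y)+x\,g(y)=0$, so it is smooth along its exceptional set $F$. It is crepant by adjunction. Theorem~\ref{thm:main} gives $\chi(M,W)=\chi(F)/2$.

Take $n=3$, and let $F$ be a quartic threefold with one node. It is obtained from a smooth quartic, which has $b_3=60$, by collapsing a vanishing cycle that is non-zero in rational homology. Its Betti numbers are therefore $1,0,1,59,1,0,1$. Thus
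\[
(cb_0,cb_1,cb_2,\ldots)=(1,0,2,59,3,59,4,59,4,\ldots)\,,\qquad \chi(M,W)=-\frac{55}2\,.
\]

We have $H^3(W,M;\Q)\cong H_5(F;\Q)=0$. The map $H^4(W,M;\Q)\to H^4(W;\Q)$ is injective, because a hyperplane section of $F$ has self-intersection $-4$ in $W$. Hence $b_3(M)=59$. A closed Sasakian $7$-manifold has even $b_3$~\cite[Section 7.4]{BG}. So $M$ is not homotopy equivalent to the link of any cone.

By Hodge symmetry, the odd coefficients of $\Est(X,0;-t,-t)=E(F;-t,-t)$ are even. The formula in Theorem~\ref{thm:cones}(ii) therefore fails for the numbers $cb_j(M,W)$ in this example, although the formula for the mean Euler characteristic holds.
\end{example}

\end{document}
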